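\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\begin{document}
\title{On Functions with a Conjugate in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Baird and Eastwood found the differential conditions under which a function of
three Euclidean variables has a conjugate. We prove that such conditions exist
on every Riemannian manifold, that in dimension $n$ they are of order~$n$, and
that this order cannot be lowered, even in~$\R^n$. We also show that the
critical points of a non-constant conjugate pair have finite order. In
dimension three such a pair is locally a power of a non-singular one, so it has
no isolated critical points.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a Riemannian manifold of dimension $n\geq2$. A \emph{conjugate} of a
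smooth function $f:M\to\R$ is a smooth function $g$ such that
\begin{equation}\label{definition}
\langle\nabla f,\nabla g\rangle=0\quad\mbox{and}\quad\|\nabla g\|=\|\nabla f\|.
\end{equation}
Equivalently, $h=f+ig$ has null gradient, that is, $h$ is a semiconformal
mapping to the plane~\cite{BW}. Which functions have a conjugate? For $n=2$
they are, locally, the harmonic functions. For open subsets of $\R^3$ the
answer is due to Baird and Eastwood~\cite{BE}. They assume $\nabla f\neq0$,
separate cases by means of two second order invariants $X$ and~$Y$, and find
conformally invariant conditions of order at most three in each case. In higher
dimensions the only general result known to us is a necessary
inequality~\cite{BE0}. Analytic conjugate pairs are constructed
in~\cite{BG,Nu}, but these constructions do not provide a test for a given~$f$.

In this article we treat every dimension and every metric. The conditions have
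order $n$, and the following example shows why. Fix $a_1<\dots<a_n$ and let
$t>a_n$ be the parameter of the confocal ellipsoids
$\sum x_i^2/(t-a_i)=1$. We shall see that $f=F(t)$ has a conjugate when
$$\frac{d^{\,n-1}}{dt^{\,n-1}}\Big[(t-a_1)\cdots(t-a_n)F'(t)^2\Big]=0$$
and certain strict inequalities hold, and that it has none where this equation
fails.

We use the index notation of~\cite{BE}. Thus $f_i=\nabla_if$,
$f_{ij}=\nabla_i\nabla_jf$ and $J=f^if_i$. Indices are raised with the
metric~$\gamma$, and smooth means~$C^\infty$.

In \S\ref{sec:nc} we express the necessary conditions by Poisson brackets. In
\S\ref{sec:generic} we show that a generic function has at most $2^{n-1}$
conjugate directions, and that the integrability of each is decided by
$1+\binom{n-1}2$ explicit equations (Theorem~\ref{generic}). The main result is
Theorem~\ref{main} in~\S\ref{sec:general}, which includes all degenerate cases.
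Finitely many conformally invariant polynomial conditions on the $n$-jet of $f$
and the $(n-1)$-jet of $\gamma$ define the \emph{type} of $f$ at a point. The
type is locally constant on a dense open set, and at every point of that set it
decides whether $f$ has a local conjugate. The method goes back to Jacobi's
treatment of simultaneous first order equations and resembles Dirac's
constraint algorithm. What we add is a form of it that needs no rank hypotheses
and stops at the optimal order. The degenerate types are given by a finite
recursion, not by closed formulae. On $3$-manifolds we give the formulae
in~\S\ref{sec:special}.

The examples of \S\ref{sec:examples} show that Theorem~\ref{main} is sharp in
two ways, already in~$\R^n$. Conditions of order $n-1$ do not suffice
(Theorem~\ref{sharp}). Also, for $n\geq3$ an exceptional set cannot be avoided,
since not even the full Taylor series of $f$ decides the question at every
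point (Theorem~\ref{nojets}).

Finally, \S\ref{sec:critical} deals with the points where $\nabla f=0$. In
dimension three these singularities are the subject of~\cite{BE1}. It is
recorded in \cite[\S2, \S6.1]{BE} that their nature is unknown in general and
that it is unknown whether they can be isolated. We prove that in any dimension
a non-constant conjugate pair has critical points of finite order only
(Theorem~\ref{finite}). In dimension three we prove that near any point~$x$,
$$f+ig=f(x)+ig(x)+w^k,$$
where $w$ is a smooth semiconformal submersion (Theorem~\ref{normalform}). This
settles both questions in that dimension. Such a factorisation was known for
harmonic morphisms~\cite{BW}, where elliptic theory is available.

\section{Necessary conditions}\label{sec:nc}
Differentiating (\ref{definition}) gives $f^{ij}g_j=-g^{ij}f_j$ and
$g^{ij}g_j=f^{ij}f_j$. As in \cite[\S2]{BE}, it follows that every conjugate
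pair satisfies
\begin{equation}\label{trace}
f^{ij}(f_if_j+g_ig_j)=0.
\end{equation}
To organise the higher conditions we work on the symplectic manifold $T^*M$,
with coordinates $(x^i,\omega_i)$. For functions $F,G$ on it, put
$$F^i=\partial F/\partial\omega_i,\qquad
\{F,G\}=F^i\partial_iG-G^i\partial_iF.$$

\begin{lemma}\label{bracket}
If $F$ and $G$ are constant on the graph of a $1$-form~$\omega$, then along
that graph
$$\{F,G\}=F^iG^j(\partial_j\omega_i-\partial_i\omega_j).$$
\end{lemma}
\begin{proof}
Substitute $\partial_iG=-G^j\partial_i\omega_j$ and the same identity for~$F$.
\end{proof}

Where $J\neq0$, define the conformally invariant tensors
$$\xi^i=J^{-1}f^i,\qquad Q_0^{ij}=J^{-1}\gamma^{ij},$$
$$Q_{k+1}^{ij}=(\mathcal L_\xi Q_k)^{ij}
=\xi^l\nabla_lQ_k^{ij}-2Q_k^{l(i}\nabla_l\xi^{j)}.$$
We regard them as the functions $\xi(\omega)=\xi^i\omega_i$ and
$Q_k(\omega)=Q_k^{ij}\omega_i\omega_j$ on~$T^*M$. Then $\{\xi,Q_k\}=Q_{k+1}$,
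and we set
$$C_{ab}(\omega)=\{Q_a,Q_b\}
=2\big(Q_a^{il}\nabla_lQ_b^{jk}-Q_b^{il}\nabla_lQ_a^{jk}\big)
\omega_i\omega_j\omega_k.$$
The tensor $Q_k$ involves $k+1$ derivatives of~$f$.
Equations~(\ref{definition}) say that $\xi(dg)=0$ and $Q_0(dg)=1$. By
Lemma~\ref{bracket}, a conjugate also satisfies $Q_k(dg)=0$ for all $k\geq1$
and $C_{ab}(dg)=0$ for all $a,b$. The first of these conditions
is~(\ref{trace}), because
\begin{equation}\label{Q1}
Q_1(\omega)=-2J^{-3}\big(Jf^{ij}\omega_i\omega_j
+f^{kl}f_kf_l\,\omega^i\omega_i\big)\quad\mbox{when }\xi(\omega)=0.
\end{equation}

\section{Integrability: the generic case}\label{sec:generic}
Suppose $J\neq0$. A \emph{conjugate direction} at a point is a real solution
$\omega$ of the $n$ equations
\begin{equation}\label{directions}
\xi(\omega)=0,\qquad Q_0(\omega)=1,\qquad Q_k(\omega)=0\quad(1\leq k\leq n-2).
\end{equation}
A real or complex solution is \emph{simple} if the $n$ vectors
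\begin{equation}\label{frame}
\xi^i,\quad Q_0^{ij}\omega_j,\quad\dots,\quad Q_{n-2}^{ij}\omega_j
\end{equation}
are independent. By the implicit function theorem, a simple solution extends
uniquely to a smooth field of simple solutions nearby.

\begin{thm}\label{generic}
A smooth field $\omega$ of simple conjugate directions is locally the
differential of a conjugate of $f$ if and only if
\begin{equation}\label{integrable}
Q_{n-1}(\omega)=0\quad\mbox{and}\quad C_{ab}(\omega)=0\quad(0\leq a<b\leq n-2).
\end{equation}
These equations involve at most $n$ derivatives of~$f$.
\end{thm}
\begin{proof}
The functions $\xi,Q_0,\dots,Q_{n-2}$ are constant on the graph of~$\omega$. By
Lemma~\ref{bracket}, their brackets are non-zero multiples of the components of
$d\omega$ in the frame~(\ref{frame}). These brackets are $Q_1,\dots,Q_{n-1}$
and the~$C_{ab}$. The first $n-2$ of them vanish by~(\ref{directions}).
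\end{proof}

Call $f$ \emph{generic} at a point if (\ref{directions}) has $2^{n-1}$ simple
complex solutions there. By B\'ezout's theorem there are then no others. This
is an open condition on the $(n-1)$-jet of~$f$, and \S\ref{confocal} shows that
it occurs in~$\R^n$. For $n=3$ it includes the generic case $X<0$ of~\cite{BE}.

We can now eliminate $\omega$ by Hermite's trace form \cite[Chapter~4]{BPR}.
Let $\mathcal A$ be the quotient of $\R[\omega_1,\dots,\omega_n]$ by the
relations~(\ref{directions}). For a polynomial~$P$, let $\sigma(P)$ be the
signature of the quadratic form $u\mapsto\operatorname{tr}_{\mathcal A}(Pu^2)$
on~$\mathcal A$. It is found by linear algebra, without
solving~(\ref{directions}). Put
$$\Theta=Q_{n-1}^2+\sum_{0\leq a<b\leq n-2}C_{ab}^2,\qquad
N=\sigma(1)-\sigma(\Theta).$$

\begin{cor}
If $f$ is generic at $x$ and $N$ is constant near~$x$, then $f$ has exactly $N$
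germs of conjugates at~$x$, up to additive constants.
\end{cor}
\begin{proof}
The algebra $\mathcal A$ has a factor $\R$ for each real solution and a factor
$\C$ for each pair of non-real ones. The latter contribute nothing to the
signatures. So $N$ counts the conjugate directions at which $\Theta=0$.
Near~$x$ the conjugate directions form finitely many disjoint smooth fields.
Those with $\Theta>0$ at $x$ have $\Theta>0$ nearby. As $N$ is constant, the
others satisfy (\ref{integrable}) identically near~$x$.
\end{proof}

\section{Resolution of the equations: the general case}\label{sec:general}
A subspace of a symplectic vector space is \emph{coisotropic} if it contains
its symplectic orthogonal. This holds for any subspace containing a Lagrangian
one, and it is a closed condition on subspaces of a given dimension. A
submanifold is coisotropic if its tangent spaces are. Equivalently, the
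functions vanishing on it are closed under Poisson brackets. The following is
Jacobi's classical existence theorem.

\begin{lemma}\label{jacobi}
Let $W\subset T^*M$ be a coisotropic submanifold whose projection to $M$ is a
submersion. Every point of $W$ lies on the graph of a locally defined exact
$1$-form, with this graph contained in~$W$.
\end{lemma}
\begin{proof}
After reordering the coordinates, $W$ is given near the point by
$$F_a\equiv\omega_a-H_a(x,\omega_{r+1},\dots,\omega_n)=0\qquad(1\leq a\leq r).$$
The brackets $\{F_a,F_b\}$ vanish on $W$ and do not involve
$\omega_1,\dots,\omega_r$, so they vanish identically. Hence the Hamiltonian
fields of the $F_a$ commute. They are tangent to $W$ and symplectically
orthogonal to it. Holding $x^1,\dots,x^r,\omega_{r+1},\dots,\omega_n$ at their
values at the given point defines an isotropic submanifold of~$W$ of dimension
$n-r$. Under the $r$ flows it sweeps out a Lagrangian submanifold of $W$ on
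which $x^1,\dots,x^n$ are local coordinates. This is the graph of a closed form.
\end{proof}

Let $E_k$ be the set of pairs consisting of the $k$-jet of a function and the
$(k-1)$-jet of a Riemannian metric at $0\in\R^n$. It is an open subset of a
vector space. It is also \emph{semialgebraic}, that is, defined by a finite
Boolean combination of polynomial equations and inequalities. Changes of
coordinates fixing~$0$ and conformal rescalings of the metric act linearly on
$E_k$ and on $E_k\times\R^n$, where the second factor consists of covectors. A
subset preserved by all of them is called \emph{invariant}. In a chart, $f$ and
$\gamma$ determine a smooth map $x\mapsto j_k(x)\in E_k$. Whether $j_k(x)$
belongs to a given invariant set depends neither on the chart nor on the choice
of metric in the conformal class.

\begin{thm}\label{main}
For each $n\geq2$ there is a partition of $E_n$ into finitely many invariant
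semialgebraic sets, called types, some of which are called admissible, with the
following properties. Let $f$ be any smooth function on any Riemannian
$n$-manifold.
\begin{enumerate}
\item The type of $j_n(x)$ is locally constant on a dense open set.
\item If the type is constant near~$x$, then $f$ has a conjugate near $x$ if
and only if this type is admissible.
\end{enumerate}
In particular, $f$ has local conjugates on a dense open set if and only if its
type is admissible on a dense set.
\end{thm}
\begin{proof}
We shall often use an elementary fact:
\begin{itemize}
\item[$(*)$] if a topological space is a finite union of locally closed
subsets, then the union of their interiors is dense.
\end{itemize}

\emph{Construction of the types.} We define invariant semialgebraic sets
$S_k\subset E_k\times\R^n$ for $1\leq k\leq n$, starting from
$$S_1=\{f^i\omega_i=0,\ \omega^i\omega_i=f^if_i\}.$$
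Given~$S_k$, apply Lemma~\ref{strata} of the Appendix. It divides $E_k$ into
finitely many invariant semialgebraic submanifolds~$B$. It also divides the part
of $S_k$ over each $B$ into finitely many invariant semialgebraic
submanifolds~$W$, possibly none, such that each $W\to B$ is a surjective
submersion. We call these the pieces of $E_k$ and of~$S_k$.

Let $e\in E_{k+1}$ have truncation $\bar e\in E_k$. The derivative at $0$ of
the map $j_k$ is the same for all $(f,\gamma)$ with jet~$e$. Call it~$D_e$. Its
matrix entries are coordinates of~$e$. If $(\bar e,\omega)$ lies in the
piece~$W$ of~$S_k$, put
$$\Lambda(e,\omega)=\{(v,q)\in\R^n\times\R^n:
(D_ev,q)\in T_{(\bar e,\omega)}W\}.$$
This is a subspace of the tangent space to $T^*\R^n$ at $(0,\omega)$. Define
$$S_{k+1}=\{(e,\omega):(\bar e,\omega)\in S_k\mbox{ and }
\Lambda(e,\omega)\mbox{ is coisotropic}\}.$$
This set is semialgebraic by the Tarski--Seidenberg theorem. To see that it is
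invariant, note that $W$ defines a submanifold of the bundle of jets and
covectors over~$\R^n$. This submanifold has the form $\R^n\times W$ in every
chart and is preserved by conformal rescalings. The space $\Lambda$ is the
inverse image of its tangent space under the derivative of
$(x,\omega)\mapsto(x,j_k(x),\omega)$. So $\Lambda$ depends on neither the chart
nor the scale.

Two elements of $E_n$ have the same \emph{type} if, for each $k\leq n$, their
truncations lie in the same piece of~$E_k$. A type is \emph{admissible} if the
fibre of $S_n$ is non-empty over one, and hence every, element of it. Types are
locally closed, so $(*)$ gives the first assertion.

Now let the type be constant on a coordinate neighbourhood $U$ of~$x$. For
$Z\subset E_k\times\R^n$ write
$$Z(f)=\{(y,\omega)\in T^*U:(j_k(y),\omega)\in Z\}.$$
The map $j_k$ sends $U$ into a single piece~$B$. For each piece $W$ over~$B$,
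the set $W(f)$ is the pull-back of the surjective submersion $W\to B$. Hence it
is a submanifold of~$T^*U$, its projection to $U$ is a surjective submersion,
and its tangent space at $(y,\omega)$ is $\Lambda(j_{k+1}(y),\omega)$. Thus
$S_k(f)$ is the disjoint union of the manifolds~$W(f)$, and $S_{k+1}(f)$
consists of the points at which their tangent spaces are coisotropic.

\emph{Necessity.} The graph of the differential of a conjugate $g$ lies
in~$S_1(f)$. Suppose that it lies in $S_k(f)$ over some non-empty open set.
By~$(*)$ it lies in a single $W(f)$ over a smaller one. The graph is
Lagrangian, so the tangent spaces of $W(f)$ along it are coisotropic. Therefore
this part of the graph lies in~$S_{k+1}(f)$. By induction $S_n(f)$ is
non-empty, and the type is admissible.

\emph{Sufficiency.} Suppose that the type is admissible. Then
$$S_1(f)\supset S_2(f)\supset\dots\supset S_n(f)\neq\emptyset.$$
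Let $d_k$ be the greatest dimension of the manifolds $W(f)$ making up~$S_k(f)$.
Each fibre of $S_1(f)$ is a point or an $(n-2)$-sphere, so
$$2n-2\geq d_1\geq d_2\geq\dots\geq d_n\geq n.$$
These $n$ integers take at most $n-1$ values. Hence $d_k=d_{k+1}$ for some
$k<n$. Choose a piece $W'$ of $S_{k+1}$ with $\dim W'(f)=d_k$. By~$(*)$, a
dense subset of $W'(f)$ is covered by relatively open sets, each contained in
one of the manifolds $W(f)$ making up~$S_k(f)$. On such an open set, $W'(f)$
and $W(f)$ have the same tangent spaces, because $\dim W(f)\leq d_k$. These
spaces are coisotropic, because the points belong to~$S_{k+1}(f)$. By
continuity $W'(f)$ is coisotropic everywhere. It contains a point over~$x$, and
Lemma~\ref{jacobi} gives a function $g$ near $x$ with the graph of $dg$ in
$W'(f)\subset S_1(f)$. This is a conjugate of~$f$.
\end{proof}

\section{Special cases}\label{sec:special}
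We suppose here that $J\neq0$.

\subsection{Surfaces} For $n=2$ there are two conjugate directions, both
simple. By (\ref{Q1}), the single condition in (\ref{integrable}) is
$\Delta f=0$.

\subsection{Three-manifolds} Let $n=3$, with any metric, and let $q$ be the
restriction of $Q_1$ to the plane $\xi(\omega)=0$. Choose an orthonormal frame
with $f_1=f_2=f_{12}=0$ at the point in question. By~(\ref{Q1}), the
eigenvalues of $q$ are $-2J^{-2}(f_{aa}+f_{33})$ for $a=1,2$. The invariants of
\cite[\S2]{BE} are
$$X=2J(f_{11}+f_{33})(f_{22}+f_{33}),\qquad Y=J^2(f_{11}-f_{22})^2.$$
If $X>0$, then $q$ is definite and there is no conjugate. If $X<0$, then $q$ is
indefinite and there are four simple conjugate directions. By
Theorem~\ref{generic}, the integrable ones are those with
$Q_2(\omega)\equiv C_{01}(\omega)\equiv0$.

If $X\equiv0$ and $Y\neq0$, then $q$ has rank one. Locally
$q(\omega)=\pm(\eta^i\omega_i)^2$ for a smooth non-vanishing vector field
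$\eta$ orthogonal to~$\xi$. The two conjugate directions are defined by
$\xi(\omega)=\eta(\omega)=0$ and $Q_0(\omega)=1$. The vectors
$\xi^i,\eta^i,\omega^i$ are independent, so by Lemma~\ref{bracket} there is a
conjugate if and only if
$$[\xi,\eta]^i\omega_i\equiv0\quad\mbox{and}\quad
(\mathcal L_\eta Q_0)^{ij}\omega_i\omega_j\equiv0.$$

If $X\equiv Y\equiv0$, then $q\equiv0$ and the manifold
$\{\xi=0,\ Q_0=1\}$ is coisotropic. By Lemma~\ref{jacobi}, every conjugate
direction at a point is the differential there of a local conjugate.

\section{Some examples}\label{sec:examples}
\subsection{Confocal ellipsoids}\label{confocal}
The order in Theorem~\ref{main} cannot be reduced, even if the conditions are
allowed to be neither polynomial nor invariant.

\begin{thm}\label{sharp}
Let $I_1,\dots,I_m$ be continuous real functions of a point of $\R^n$ and the
$(n-1)$-jet of a function at that point. There are real-analytic functions $f$
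and $\tilde f$, without critical points, on some ball in $\R^n$ such that
\begin{enumerate}
\item each $I_l$ has a constant sign $(+$, $-$ or $0)$ on the ball, the same
for $f$ as for~$\tilde f$;
\item $f$ has a conjugate, but $\tilde f$ has none on any non-empty open subset.
\end{enumerate}
\end{thm}
\begin{proof}
We use Jacobi's elliptic coordinates~\cite{Ja}. Fix $a_1<\dots<a_n$ and put
$A(\lambda)=\prod(\lambda-a_i)$. On the positive orthant, the roots
$$a_1<\lambda_1<a_2<\dots<a_n<\lambda_n$$
of $\sum x_i^2/(\lambda-a_i)=1$ are analytic coordinates, in which the
Euclidean metric is
$$\sum_j\frac{\prod_{l\neq j}(\lambda_j-\lambda_l)}{4A(\lambda_j)}\,
d\lambda_j^2.$$
Write $t=\lambda_n$ and $\Pi(t)=\prod_{l<n}(t-\lambda_l)$. Let $f=F(t)$ with
$F'>0$, and put $\phi=A\,(F')^2$. Then $J=4\phi(t)/\Pi(t)$. The covectors
orthogonal to $df$ are $\omega=\sum_{j<n}\omega_jd\lambda_j$. Let $L_\omega$ be
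the polynomial of degree at most $n-2$ with
$$L_\omega(\lambda_j)=-A(\lambda_j)\omega_j^2\qquad(j<n).$$
Lagrange's interpolation formula gives
\begin{equation}\label{lagrange}
\|\omega\|^2=\sum_{j<n}\frac{4A(\lambda_j)\omega_j^2}
{(\lambda_j-t)\Pi'(\lambda_j)}=\frac{4L_\omega(t)}{\Pi(t)},
\qquad Q_0(\omega)=\frac{L_\omega(t)}{\phi(t)}.
\end{equation}
A conjugate $g$ is locally independent of~$t$, and so are the coefficients
of~$L_{dg}$. By (\ref{lagrange}), $\phi$ must then be a polynomial of degree at
most $n-2$ on an interval. Conversely, suppose that $\phi$ is such a polynomial
$T$ and that
\begin{equation}\label{signs}
T(\lambda_n)>0,\qquad T(\lambda_j)A(\lambda_j)<0\quad(j<n).
\end{equation}
Then $f$ has the $2^{n-1}$ conjugates
$$g=\sum_{j<n}\pm\int\sqrt{-T(\lambda_j)/A(\lambda_j)}\,d\lambda_j.$$
For example, (\ref{signs}) holds for
$T(\lambda)=\prod_{1<i<n}(\lambda-a_i)$.

For any~$\phi$, the $(n-1)$-jet of $f$ at $x$ is a fixed continuous function of
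the triple $(x,c,T)$, where $c=f(x)$ and $T$ is the Taylor polynomial of $\phi$
of degree $n-2$ at~$\lambda_n(x)$. The triples satisfying (\ref{signs}) form a
non-empty open set. By $(*)$, it has a non-empty open subset $O$ on which every
$I_l$ has constant sign. Choose $(x_0,c_0,T_0)\in O$ and put
$t_0=\lambda_n(x_0)$. Define $f$ and $\tilde f$ by
$F(t)=c_0+\int_{t_0}^t\sqrt{\phi/A}$, taking respectively
$$\phi=T_0\quad\mbox{and}\quad\phi=T_0+(t-t_0)^{n-1}.$$
Both functions have the triple $(x_0,c_0,T_0)$ at~$x_0$, so their triples stay
in $O$ on a small ball. The first has a conjugate there and the second has none
anywhere.
\end{proof}

For these functions $\xi=F'(t)^{-1}\partial/\partial t$. So,
by~(\ref{lagrange}), the equations (\ref{directions}) say that $L_\omega$ is
the Taylor polynomial~$T$, that is, $\omega_j^2=-T(\lambda_j)/A(\lambda_j)$.
Thus $f$ and $\tilde f$ are both generic, and all $2^{n-1}$ solutions are real.

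\subsection{Distance from a developable hypersurface}
A smooth developable surface need not have a smooth family of
rulings~\cite{Us}. The next example is built on this phenomenon.

\begin{thm}\label{nojets}
For $n\geq3$ there is a smooth function $f$ near $0\in\R^n$, with
$\|\nabla f\|=1$, that has no conjugate near~$0$, although its Taylor series at
every point $x$ is that of a function with a conjugate near~$x$.
\end{thm}
\begin{proof}
For $j\geq1$ let $\ell_j\subset\R^{n-1}$ be the line through $p_j=2^{-j}e_2$
with direction $v_j=e_1+(-1)^j2^{-j}e_2$. Let $d_j$ be the distance
from~$\ell_j$ and put $r_j=2^{-j}/100$. In the slab $|x_1|<1/4$ the tubes
$d_j\leq r_j$ are disjoint. They miss the $x_1$-axis and accumulate only on it.
Take a smooth function $\chi$, supported in $(-1,1)$ and equal to $1$ near~$0$,
and put
$$\psi=\sum_je^{-j^2}\chi(d_j^2/r_j^2)\,d_j^2.$$
The series converges with all its derivatives, so $\psi$ is smooth and vanishes
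to infinite order on the $x_1$-axis. Let $f$ be the signed distance from the
hypersurface $x_n=\psi$, on a small neighbourhood of~$0$.

At points of the $(x_1,x_n)$-plane, $f$ has the same Taylor series as~$x_n$.
Near any other point, $f$ is invariant under translation in the direction of a
constant unit vector~$v$, since the same is true of $\psi$ near any point off
the axis. Then $\langle v,x\rangle$ is a local conjugate.

Suppose that $g$ is a conjugate near~$0$. At $p_j$ the Hessian of $f$ is
semidefinite, with kernel spanned by $\nabla f=e_n$ and~$v_j$.
By~(\ref{trace}), $\nabla g(p_j)$ is a unit vector parallel to~$v_j$. Hence
$g_1(0)\neq0$, and $g_2/g_1$ takes the value $(-1)^j2^{-j}$ at $2^{-j}e_2$.
This is impossible for a function differentiable at~$0$.
\end{proof}

\section{Critical points}\label{sec:critical}
Let $(f,g)$ be a conjugate pair and $h=f+ig$, so that $h^ih_i=0$. The critical
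points of $f$ are the zeros of~$dh$. The \emph{order} of a point $x$ is the
order of vanishing of $h-h(x)$ at~$x$. Nearby points have no greater order.

\begin{thm}\label{finite}
If $M$ is connected and $h$ is not constant, then every point has finite order.
The critical points lie in a countable union of submanifolds of codimension two.
\end{thm}
\begin{proof}
We imitate the proof of Schwarz's lemma, with (\ref{trace}) in place of
Laplace's equation. Suppose that $x_0$ has infinite order, and normalise
$h(x_0)=0$. Let $r$ be the distance from~$x_0$. Choose $K\geq0$ and a radius
$R<1/(K+1)$, less than the injectivity radius at~$x_0$, such that
$r_{ij}e^ie^j\leq1/r+K$ for all unit vectors $e$ when $0<r\leq R$. On this
interval the function $\rho(r)=\log r-(K+1)r$ satisfies
\begin{equation}\label{rho}
\rho'>0,\qquad\rho''+(1/r+K)\rho'=-1/r-K(K+1)<0.
\end{equation}

For $m>0$ the function $|h|e^{-m\rho}$ extends continuously by zero to~$x_0$.
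Suppose that it has a positive local maximum at a point with $0<r<R$. Near that
point, a branch $u+iv$ of $\log h$ has null gradient, so $(u,v)$ is a conjugate
pair. At the point itself,
$$u_i=m\rho'r_i\neq0,\qquad u_{ij}\leq m(\rho''r_ir_j+\rho'r_{ij})$$
as quadratic forms. The unit vector $e=\nabla v/\|\nabla v\|$ is orthogonal
to~$\nabla r$, and $r_{ij}r^j=0$. Applying (\ref{trace}) to $(u,v)$ and then
using (\ref{rho}) gives the contradiction
$$0=u_{ij}(r^ir^j+e^ie^j)\leq m(\rho''+\rho'r_{ij}e^ie^j)<0.$$
Therefore
$$|h|\leq e^{m(\rho(r)-\rho(R))}\max_{r=R}|h|\qquad(0<r<R).$$
Letting $m\to\infty$ shows that $h$ vanishes on the ball. So the points of
infinite order form an open set. This set is also closed, and hence empty.

At a point of order~$k$, the leading Taylor term of $h$ is a non-zero complex
homogeneous polynomial $P$ of degree $k$ on the tangent space, and $P^iP_i=0$.
Let $k\geq2$. The real and imaginary parts of the derivatives of $P$ of order
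$k-1$ are linear forms. If all were multiples of one real form~$\ell$, then $P$
would be a multiple of~$\ell^k$, whose gradient is not null. So two of the
partial derivatives of $f$ and $g$ of order $k-1$ have independent
differentials at the point. Both vanish at all points of order~$k$, which
proves the last assertion.
\end{proof}

The polynomial $P$ is the symbol introduced in this subject by
Fuglede~\cite{Fu}. In dimension three its form is known, since polynomial
semiconformal maps are harmonic~\cite{ABB} and the entire harmonic morphisms
on $\R^3$ are classified~\cite{BW}. Here is a short direct proof.

\begin{lemma}\label{symbol}
If $n=3$, then $P=\ell^k$ for a non-zero null complex covector~$\ell$. Hence
there are coordinates $(s,z)\in\R\times\C$, centred at the point, in which
\begin{equation}\label{leading}
h=h(0)+z^k+O\big((|s|+|z|)^{k+1}\big).
\end{equation}
\end{lemma}
\begin{proof}
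We may assume $k\geq2$. Since $P^{ij}P_j=0$, the Hessian determinant of $P$
vanishes identically. By the theorem of Gordan and Noether~\cite{GN}, a complex
ternary form with this property has linearly dependent first derivatives. So
$\nabla P$ maps $\C^3$ into the intersection of a plane with the null cone,
which consists of at most two lines. As $\C^3$ is irreducible, the image lies
in one line, whence $P=\ell^k$. The real and imaginary parts of $\ell$ are
independent, so we may take $dz=\ell$ at the point.
\end{proof}

\begin{thm}\label{normalform}
Let $(f,g)$ be a non-constant conjugate pair on a connected Riemannian
$3$-manifold, and let $x$ be a point of order~$k$. Near $x$ there is a smooth
complex function $w$ such that
$$h=h(x)+w^k,\qquad w^iw_i=0,\qquad dw\neq0.$$
In particular, the critical set of $f$ is empty or a smooth curve, and it has
no isolated points.
\end{thm}
\begin{proof}
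The order is finite by Theorem~\ref{finite}, and we use induction on it. The
case $k=1$ is trivial. Let $k\geq2$ and work in an oriented neighbourhood of
$x$ in which all orders are at most~$k$. Let $\Gamma$ be the closed set of
points of order~$k$, and $\Omega$ its complement. Near each point $y\in\Omega$
we have $h=h(y)+w^j$ with $j<k$. Where $w\neq0$, the unit vector field
$V=J^{-1}\nabla f\times\nabla g$ equals the corresponding field of the
submersion~$w$. So $V$ extends smoothly to~$\Omega$, and every fibre of
$h|_\Omega$ is a closed one-dimensional submanifold of $\Omega$ tangent to~$V$.

\emph{Step 1. In the coordinates {\rm(\ref{leading})} at any point
of~$\Gamma$, the origin is a limit of points of $\Gamma$ with $s>0$, and also
of points of $\Gamma$ with $s<0$.}

Suppose that this fails for $s>0$, say, and normalise $h(0)=0$. Consider the
solid cylinder
$$Z=\{0\leq s\leq\tau,\ |z|\leq\tau\},$$
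with bottom disc $D$ and top disc~$D'$. For small $\tau$, (\ref{leading}) shows
that $h$ has no zeros on the side of $Z$ or on $D\setminus\{0\}$, and that
$h|_D$ has positive Jacobian away from~$0$. Our supposition then gives
$Z\setminus\{0\}\subset\Omega$. The field $V$ is transverse to
$D\setminus\{0\}$. Changing its sign if necessary, we have $ds(V)>0$ there.

By Sard's theorem we may choose $\tau$ to be a regular value of $s$ on the
curve $h^{-1}(0)\cap\Omega$. Then $h$ has finitely many zeros $p_i$ on~$D'$,
and $V$ is transverse to $D'$ at each. Near $p_i$ we have $h=w_i^{k_i}$ with
$k_i<k$. Choose disjoint open discs $D_i\subset D'$ about the~$p_i$, so small
that $V$ is transverse to $D_i$ and $w_i$ is injective on it. Then $h$ takes no
value more than $k_i$ times on~$D_i$. Let $\varepsilon>0$ be a lower bound for
$|h|$ on the side of $Z$ and on $D'\setminus\bigcup D_i$. Choose a punctured
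disc $D^*=\{s=0,\ 0<|z|<\delta\}\subset D$ on which $|h|<\varepsilon$.

The trajectory of $V$ from a point $y\in D^*$ enters the interior of~$Z$. It
lies in the fibre $h^{-1}(h(y))$, which meets $Z$ in a compact subset
of~$\Omega$. A forward trajectory of a non-vanishing field that stays in a
compact part of a $1$-manifold is periodic. So this trajectory must meet
$\partial Z$ again. Let $\pi(y)$ be the first point at which it does. This
point is not in~$D$, where $V$ points inwards. As $|h(y)|<\varepsilon$, it lies
in some~$D_i$.

The map $\pi$ is continuous, by transversality at both ends. It is injective,
because trajectories can be followed backwards. Since $D^*$ is connected, $\pi$
maps it into a single~$D_i$, and $h\circ\pi=h$. Thus $h$ takes no value more
than $k_i<k$ times on~$D^*$. But $h$ has winding number $k$ on $|z|=\delta$ and
positive Jacobian on~$D^*$, so it takes every small non-zero value exactly $k$
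times there. This contradiction completes Step~1.

\emph{Step 2. The set $\Gamma$ is a smooth curve.}

In the coordinates (\ref{leading}) we have
$\partial_z^{k-1}h=k!\,z+O\big((|s|+|z|)^2\big)$. So near the origin $\Gamma$
lies in the smooth arc $C=\{\partial_z^{k-1}h=0\}$, which is tangent to the
$s$-axis. Together with Step~1, this shows that $\Gamma$ approaches the origin
from two opposite tangent directions. The same holds at every point
of~$\Gamma$. Hence no point of $\Gamma$ is an endpoint of an interval of
$C\setminus\Gamma$. As $\Gamma$ is closed, it contains~$C$.

\emph{Step 3. Extraction of the root.}

Since $dh$ vanishes on~$\Gamma$, we may assume that $h$ does too. The symbol at
$y\in\Gamma$ is $\ell_y^k$, where the null covector $\ell_y$ annihilates the
tangent to~$\Gamma$. It can be chosen to depend smoothly on~$y$: for a vector
field $v$ with $\ell_x(v)\neq0$, both $\ell_y(v)^k$ and
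$\ell_y(v)^{k-1}\ell_y$ are smooth. Choose new coordinates $(s,z)$ with
$\Gamma=\{z=0\}$ and $dz=\ell_y$ along~$\Gamma$. Then
\begin{equation}\label{adapted}
h=z^k+O(|z|^{k+1}),\qquad\gamma^{zz}=O(|z|),\qquad\gamma^{z\bar z}>0.
\end{equation}

Suppose that $h=z^k+R$ with $R=H+O(|z|^{m+1})$, where $H$ is a homogeneous
polynomial of degree $m>k$ in $z,\bar z$ with coefficients smooth in~$s$. The
equation $h^ih_i=0$ reads
$$k^2z^{2k-2}\gamma^{zz}
+2kz^{k-1}\big(\gamma^{z\bar z}R_{\bar z}+\gamma^{zz}R_z+\gamma^{zs}R_s\big)
+R^iR_i=0.$$
Take the Taylor terms of degree $k+m-2$ in $z,\bar z$. The first summand
contributes a multiple of $z^{2k-2}$. The second contributes
$2kz^{k-1}\gamma^{z\bar z}(s,0)H_{\bar z}$. The third is $O(|z|^{2m-2})$ and
contributes nothing. So $z^{k-1}$ divides~$H_{\bar z}$. It also divides $z^m$,
the only monomial of degree $m$ without~$\bar z$. Therefore $H=kz^{k-1}H_1$,
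with $H_1$ homogeneous of degree $m-k+1\geq2$, and
$$h=(z+H_1)^k+O(|z|^{m+1}).$$
We may take $z+H_1$ as a new coordinate in place of~$z$. This preserves
(\ref{adapted}) and increases $m$ by one.

The successive corrections vanish to ever higher order on~$\Gamma$. By Borel's
lemma there is a smooth function $w_0=z+O(|z|^2)$ such that $h-w_0^k$ vanishes
to infinite order on~$\Gamma$. Since $|w_0|\geq|z|/2$ near~$\Gamma$, the
quotient $u=(h-w_0^k)/w_0^k$ extends smoothly by zero to~$\Gamma$. Put
$w=w_0(1+u)^{1/k}$. Then $h=w^k$, and $dw=dz\neq0$ along~$\Gamma$. Finally
$k^2w^{2k-2}w^iw_i=h^ih_i=0$, so $w^iw_i=0$ by continuity.
\end{proof}

Conversely, if $w$ has null gradient then so does~$w^k$. Thus a non-constant
germ $f$ at a critical point $x$ of a $3$-manifold has a conjugate if and only
if $f=f(x)+\operatorname{Re}w^k$, where $k\geq2$ and $w$ is a semiconformal
submersion with $w(x)=0$. Step~1 may be compared with the theorem of Church and
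Timourian~\cite{CT} that an isolated critical point of a smooth map
$\R^3\to\R^2$ is topologically a regular point. Theorem~\ref{normalform} fails
in dimension four, where $h=z_1z_2$ on $\C^2$ has an isolated critical point.

\appendix
\section{Invariant decompositions}
Submanifolds here are smooth, embedded and of pure dimension, but need not be
connected. We use the following facts from \cite[Chapters 2, 3 and~9]{BCR}. Let
$Z$ be a semialgebraic set of dimension~$d$. Its Zariski closure has
dimension~$d$. The points of that closure which are non-singular in dimension
$d$ form a submanifold $Z^{\rm reg}$, whose complement in the closure has
smaller dimension. The boundary of a semialgebraic subset of a semialgebraic
manifold has smaller dimension than the manifold. So does the set of critical
values of a smooth semialgebraic map into it. Taking closures preserves
dimension.

Let $Z^\circ$ be the interior of $Z\cap Z^{\rm reg}$ in~$Z^{\rm reg}$. It is a
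semialgebraic submanifold with $\dim(Z\setminus Z^\circ)<d$, and it is
preserved by every linear automorphism preserving~$Z$. Repeating the
construction on $Z\setminus Z^\circ$ divides any invariant semialgebraic set
into finitely many invariant semialgebraic submanifolds.

\begin{lemma}\label{strata}
Let $Z\subset E_k$ and $S\subset E_k\times\R^n$ be invariant semialgebraic
sets. There is a finite partition of $Z$ into invariant semialgebraic
submanifolds $B$ with the following property. The set $S\cap(B\times\R^n)$ is a
finite, possibly empty, disjoint union of invariant semialgebraic submanifolds,
each projecting onto $B$ by a surjective submersion.
\end{lemma}
\begin{proof}
We use induction on $\dim Z$, the case of empty $Z$ being trivial. Divide
$S\cap(Z^\circ\times\R^n)$ into invariant submanifolds $W_1,\dots,W_m$ as
above. Let $Z'$ be the closure in $Z^\circ$ of the union of the critical values
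of the projections $W_i\to Z^\circ$ and the boundaries of their images. It is
invariant and semialgebraic, with $\dim Z'<\dim Z$. Over $Z^\circ\setminus Z'$
each projection is a submersion whose image is open and closed. Divide
$Z^\circ\setminus Z'$ according to which of these images contain a given point.
The resulting open subsets of $Z^\circ$ have the required property. The
inductive hypothesis applies to the remainder $(Z\setminus Z^\circ)\cup Z'$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABB} R. Ababou, P. Baird and J. Brossard,
\emph{Polyn\^omes semi-conformes et morphismes harmoniques},
Math. Z. \textbf{231} (1999), 589--604.
\bibitem{BE0} P. Baird and M. Eastwood,
\emph{Conjugate functions and semiconformal mappings},
Differential Geometry and its Applications (Prague, 2004), 479--486.
\bibitem{BE1} P. Baird and M. Eastwood,
\emph{Singularities of semiconformal mappings},
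RIMS K\^oky\^uroku \textbf{1610} (2008).
\bibitem{BE} P. Baird and M. Eastwood,
\emph{On functions with a conjugate},
Ann. Inst. Fourier \textbf{65} (2015), 277--314; arXiv:1205.6577.
\bibitem{BG} P. Baird and E. Ghandour,
\emph{A class of analytic pairs of conjugate functions in dimension three},
arXiv:1707.00122.
\bibitem{BW} P. Baird and J.C. Wood,
\emph{Harmonic Morphisms between Riemannian Manifolds},
Oxford University Press, 2003.
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy,
\emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy,
\emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{CT} P.T. Church and J.G. Timourian,
\emph{Maps with $0$-dimensional critical set},
Pacific J. Math. \textbf{57} (1975), 59--66.
\bibitem{Fu} B. Fuglede,
\emph{Harmonic morphisms between Riemannian manifolds},
Ann. Inst. Fourier \textbf{28} (1978), no.~2, 107--144.
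\bibitem{GN} P. Gordan and M. Noether,
\emph{Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch
verschwindet}, Math. Ann. \textbf{10} (1876), 547--568.
\bibitem{Ja} C.G.J. Jacobi,
\emph{Vorlesungen \"uber Dynamik}, Reimer, Berlin, 1866.
\bibitem{Nu} P. Nurowski,
\emph{Construction of conjugate functions}, arXiv:math/0605745.
\bibitem{Us} V. Ushakov,
\emph{Parameterisation of developable surfaces by asymptotic lines},
Bull. Austral. Math. Soc. \textbf{54} (1996), 411--421.
\end{thebibliography}
\end{document}
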